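\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\one}{\boldsymbol{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{On the spectral Moore bound for hypergraphs\\ without linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular uniform hypergraph with a small second eigenvalue cannot have many vertices. Cioab\u{a}, Koolen, Mimura, Nozaki and Okuda obtained an explicit bound on its order by linear programming, and showed that the bound is attained exactly by generalized Moore geometries. In this paper, we give a short elementary proof of their theorem, including the characterization of equality. The proof applies the Rayleigh principle to one function of the distance from a vertex. It requires no count of non-backtracking walks, no positivity theorem for orthogonal polynomials and no association schemes.
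\end{abstract}

\section{Introduction}

Let $r,u\geq 2$, and let $H=(V,E)$ be a finite hypergraph on $n$ vertices. We assume that $H$ is \emph{$r$-regular} and \emph{$u$-uniform}, so every vertex lies in $r$ edges and every edge has $u$ vertices. Its \emph{adjacency matrix} $\A$ has zero diagonal, and for $y\neq z$ the entry $\A_{yz}$ counts the edges through both $y$ and $z$. Throughout, we put
\[
k=r(u-1),\qquad q=(r-1)(u-1),\qquad\text{so that}\quad k=1+(u-2)+q.
\]
We write $k=\tau_1\geq\tau_2\geq\dots\geq\tau_n$ for the eigenvalues of $\A$, and $h(r,u,\theta)$ for the largest order of a connected such hypergraph with $\tau_2\leq\theta$.

Feng and Li \cite{FL96} extended the Alon--Boppana theorem to hypergraphs, and their result shows that $h(r,u,\theta)$ is finite for $\theta<u-2+2\sqrt q$. For graphs, Cioab\u{a}, Koolen, Nozaki and Vermette \cite{CKNV16} derived an explicit upper bound from the linear programming bound (LP bound) of Nozaki \cite{N15}. Cioab\u{a}, Koolen, Mimura, Nozaki and Okuda \cite[Theorem 6.3]{CKMNO} then proved a bound for all $u$, and identified the hypergraphs attaining it as generalized Moore geometries. Their result is Theorem~\ref{thm:main} below.

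The proof in \cite{CKMNO} has several stages. An LP bound is deduced from a count of non-backtracking walks. A polynomial is shown to be feasible by combining a theorem of Cohn and Kumar \cite{CK07} with the non-negativity of certain linearization coefficients. The case of equality is settled by passing from girth and the number of eigenvalues to a $P$-polynomial association scheme. Lato \cite{Lato} follows a similar plan for biregular bipartite graphs, and the recent papers \cite{CGNX,G26} quote the bound for graphs as a consequence of the LP bound. We are not aware of an earlier proof that avoids this method.

Here we construct one non-negative function $f$ on $V$, depending only on the distance from a vertex, and a constant $\varepsilon>0$. If $M$ denotes the desired bound, we show that
\[
\varepsilon n\ \leq\ \sum_{y\in V}f(y)\ \leq\ \varepsilon M.
\]
The left inequality comes from the Rayleigh principle, and the right one from the Moore count of vertices at each distance. When $n=M$, a translate of $f$ is an eigenvector, and the eigenvalue equation gives the intersection array directly.

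Decreasing radial test functions, and the comparison with a tree that we use in \eqref{eq:local}, come from proofs of Alon--Boppana theorems by Nilli \cite{Ni91,Ni04}, Friedman \cite{F93}, Feng and Li \cite{FL96} and Quenell \cite{Q96}; see also \cite{EKJS}. Those arguments use disjoint balls and give bounds in terms of the diameter. Projecting a single test vector away from the constants is also a known device (see for example \cite[Section 5]{G26}). In coding theory, Friedman and Tillich \cite{FT05} and Navon and Samorodnitsky \cite{NS09} replaced an LP argument by an eigenfunction of a ball. What we add is the choice of cut-off. We follow the radial eigenfunction past its first zero, stop at its first local minimum, and subtract that value. This leaves a constant surplus in the eigenvalue inequality, and the surplus yields exactly $M$. Model eigenfunctions are stopped at a critical point in a similar way in Kr\"oger's estimate of the spectral gap of a manifold \cite{K92}.

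Section~\ref{2} fixes the terminology. Section~\ref{3} proves two elementary lemmas on the polynomials that occur in the bound. Section~\ref{4} states and proves the theorem, and Section~\ref{5} removes the regularity assumption from the inequality. None of the results cited above is used in the proofs.

\section{Hypergraphs and generalized Moore geometries}\label{2}

The \emph{point graph} of $H$ is the multigraph with adjacency matrix $\A$. Distances and connectivity refer to this graph. We list the \emph{neighbors} of a vertex $y$ with multiplicity, one for each pair $(e,z)$ with $y,z\in e$ and $z\neq y$. Thus $y$ has $k$ neighbors, and $(\A f)(y)$ is the sum of a function $f$ over them.

Fix a vertex $o$, and let $S_i$ be the set of vertices at distance $i$ from $o$. If $i\geq1$ and $y\in S_i$, then some edge through $y$ meets $S_{i-1}$, and this edge lies in $S_{i-1}\cup S_i$. Hence the neighbors of $y$ can be split as follows:
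\begin{equation}\label{eq:split}
\text{one in } S_{i-1},\qquad u-2 \text{ in } S_{i-1}\cup S_i,\qquad q \text{ in } S_{i-1}\cup S_i\cup S_{i+1}.
\end{equation}
In particular $|S_{i+1}|\leq q|S_i|$ for $i\geq1$, which gives the Moore count
\begin{equation}\label{eq:moore}
|S_i|\leq k_i,\qquad\text{where } k_0=1 \text{ and } k_i=kq^{i-1} \text{ for } i\geq1.
\end{equation}

A connected simple graph of diameter $d$ is \emph{distance-regular} if, for every $o$, each vertex of $S_i$ has $c_i$, $a_i$ and $b_i$ neighbors in $S_{i-1}$, $S_i$ and $S_{i+1}$, respectively, where these numbers depend only on $i$. Let $\T(r,u,d,c)$ be the tridiagonal matrix whose diagonals form the intersection array
\[
\begin{pmatrix}
* & c_1&\cdots&c_{d-1}&c_d\\
a_0&a_1&\cdots&a_{d-1}&a_d\\
b_0&b_1&\cdots&b_{d-1}&*
\end{pmatrix}
=
\begin{pmatrix}
* & 1&\cdots&1&c\\
0&u-2&\cdots&u-2&k-c\\
k&q&\cdots&q&*
\end{pmatrix}.
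\]
We call $H$ a \emph{generalized Moore geometry with array $\T(r,u,d,c)$} if its point graph is simple and distance-regular with this array. Two vertices at distance $i$ are then joined by $c_1\cdots c_i$ shortest paths, that is, by one if $i<d$ and by $c$ if $i=d$. So this agrees with the definition in \cite[Section 5]{CKMNO}.

\section{Polynomials and radial eigenfunctions}\label{3}

As in \cite{CKMNO}, define monic polynomials by
\[
F_0=1,\quad F_1=x,\quad F_2=x^2-(u-2)x-k,\quad F_{i+1}=(x-u+2)F_i-qF_{i-1}\quad(i\geq2),
\]
and let $G_i=F_0+\dots+F_i$. Both lemmas of this section are standard, and we prove them for completeness. The first describes the radial eigenfunctions of the universal cover of $H$.

\begin{lemma}\label{lem:s}
For $\theta\in\mathbb R$, the numbers $s_i=F_i(\theta)/k_i$ satisfy
\begin{gather}
ks_1=\theta s_0,\qquad s_{i-1}+(u-2)s_i+qs_{i+1}=\theta s_i\quad(i\geq1),\label{eq:rec}\\
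k_{i+1}(s_i-s_{i+1})=(k-\theta)G_i(\theta)\quad(i\geq0).\label{eq:diff}
\end{gather}
\end{lemma}
\begin{proof}
The equations \eqref{eq:rec} are the definition of $F_{i+1}$ divided by $k_i$. For $i=0$, both sides of \eqref{eq:diff} equal $k-\theta$. For $i\geq1$, we use $k=1+(u-2)+q$ to rewrite \eqref{eq:rec} as
\[
k_{i+1}(s_i-s_{i+1})=k_i(s_{i-1}-s_i)+(k-\theta)F_i(\theta),
\]
and \eqref{eq:diff} follows by induction.
\end{proof}

\begin{lemma}\label{lem:ratio}
Put $\lambda_0=-\infty$. For each $j\geq1$, the polynomial $G_j$ has a largest real zero $\lambda_j>\lambda_{j-1}$, and $\rho_j=G_j/G_{j-1}$ is strictly increasing on $(\lambda_{j-1},\infty)$. Every $\theta<u-2+2\sqrt q$ satisfies $\lambda_{d-1}<\theta\leq\lambda_d$ for a unique $d\geq1$.
\end{lemma}
\begin{proof}
The identity $G_{j+1}=(x-u+2)G_j-qG_{j-1}$ is checked directly for $j=1$, and follows for larger $j$ by adding the recurrence for $F_{j+1}$. Thus
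\[
\rho_1=x+1,\qquad \rho_{j+1}=x-u+2-q/\rho_j .
\]
Suppose that $\rho_j$ increases strictly from $-\infty$ to $\infty$ on $(\lambda_{j-1},\infty)$, as $\rho_1$ does. Its unique zero there is the largest real zero $\lambda_j$ of $G_j$. On $(\lambda_j,\infty)$ it increases from $0$ to $\infty$, so $\rho_{j+1}$ increases strictly from $-\infty$ to $\infty$ on this interval. This proves the first assertion.

If $\theta<u-2+2\sqrt q$ exceeded every $\lambda_j$, then every $\rho_j(\theta)$ would be positive. The inequality $t+q/t\geq2\sqrt q$ for $t>0$ would give $\rho_{j+1}(\theta)-\rho_j(\theta)\leq\theta-u+2-2\sqrt q<0$ for all $j$. A positive sequence cannot decrease by a fixed amount at every step.
\end{proof}

\section{The largest order for given second eigenvalue}\label{4}

We can now state and prove the theorem.

\begin{theorem}[{Cioab\u{a}--Koolen--Mimura--Nozaki--Okuda \cite[Theorem 6.3]{CKMNO}}]\label{thm:main}
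Let $r,u\geq2$ and $-1\leq\theta<u-2+2\sqrt q$. Choose $d\geq1$ with $\lambda_{d-1}<\theta\leq\lambda_d$, and put $c=-F_d(\theta)/G_{d-1}(\theta)$. Then
\[
h(r,u,\theta)\leq M:=1+\sum_{j=0}^{d-2}kq^j+\frac{kq^{d-1}}{c}.
\]
The connected $r$-regular $u$-uniform hypergraphs with $\tau_2\leq\theta$ and $M$ vertices are precisely the generalized Moore geometries with array $\T(r,u,d,c)$. In particular, $h(r,u,\theta)=M$ if and only if such a geometry exists.
\end{theorem}

\begin{proof}
We have $\theta<k$, because $2\sqrt q\leq1+q$. By Lemma~\ref{lem:ratio}, $G_i(\theta)>0$ for $i<d$, and $c=1-\rho_d(\theta)\geq1$. Hence \eqref{eq:diff} and the definition of $c$ give
\begin{equation}\label{eq:eps}
s_0>s_1>\dots>s_d,\qquad \varepsilon:=-s_d=\frac{c\,G_{d-1}(\theta)}{k_d}>0.
\end{equation}
Put $\varphi_i=s_i+\varepsilon$ for $i\leq d$ and $\varphi_i=0$ for $i>d$, so that $\varphi_0>\varphi_1>\dots>\varphi_d=0$.

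\medskip\noindent\emph{The bound.}
Let $H$ be connected with $n$ vertices and $\tau_2\leq\theta$. Fix a vertex $o$, define $f(y)=\varphi_i$ for $y\in S_i$, and let $\sigma=\sum_y f(y)>0$. Since $\varphi$ is non-increasing, \eqref{eq:split} and \eqref{eq:rec} show that for $y\in S_i$ with $1\leq i<d$,
\begin{equation}\label{eq:local}
(\A f)(y)\geq\varphi_{i-1}+(u-2)\varphi_i+q\varphi_{i+1}=\theta s_i+k\varepsilon=\theta f(y)+(k-\theta)\varepsilon .
\end{equation}
Likewise $(\A f)(o)=k\varphi_1=\theta f(o)+(k-\theta)\varepsilon$. So $\A f-\theta f\geq(k-\theta)\varepsilon$ wherever $f$ is non-zero.

Let $\one$ and $\J$ be the all-ones vector and matrix. The matrix $\bP=\theta\I-\A+\frac{k-\theta}{n}\J$ annihilates $\one$ and has eigenvalues $\theta-\tau_2,\dots,\theta-\tau_n$ on $\one^\perp$, so it is positive semidefinite. As $f\geq0$, we get
\begin{equation}\label{eq:rayleigh}
0\leq\langle f,\bP f\rangle=\frac{k-\theta}{n}\sigma^2-\langle f,\A f-\theta f\rangle\leq(k-\theta)\,\sigma\Bigl(\frac{\sigma}{n}-\varepsilon\Bigr).
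\end{equation}
Thus $\varepsilon n\leq\sigma$. On the other hand, \eqref{eq:moore} and \eqref{eq:eps} give
\[
\sigma\leq\sum_{i=0}^{d-1}k_i(s_i+\varepsilon)=G_{d-1}(\theta)+\varepsilon\sum_{i=0}^{d-1}k_i=\varepsilon\Bigl(\frac{k_d}{c}+\sum_{i=0}^{d-1}k_i\Bigr)=\varepsilon M .
\]
Therefore $n\leq M$.

\medskip\noindent\emph{Equality.}
Suppose that $n=M$. Then $\sigma=\varepsilon n$, so $\langle f,\bP f\rangle=0$ by \eqref{eq:rayleigh}. Since $\bP$ is positive semidefinite, $\bP f=0$, which means that
\begin{equation}\label{eq:eigen}
\A f=\theta f+(k-\theta)\varepsilon\one .
\end{equation}
If $y\in S_i$ with $1\leq i<d$, then \eqref{eq:local} is an equality. Since $\varphi_{i-1}>\varphi_i>\varphi_{i+1}$, the three groups of neighbors in \eqref{eq:split} lie in $S_{i-1}$, $S_i$ and $S_{i+1}$, respectively.

There are vertices at distance at least $d$ from $o$, because $M>\sum_{i<d}k_i$. Let $y$ be one of them, and let $m$ be the number of its neighbors in $S_{d-1}$. At $y$, equation \eqref{eq:eigen} reads $m\varphi_{d-1}=(k-\theta)\varepsilon$. By \eqref{eq:diff}, $\varphi_{d-1}=(k-\theta)G_{d-1}(\theta)/k_d$, so $m=c$ by \eqref{eq:eps}. Hence every such $y$ lies in $S_d$, with $c$ neighbors in $S_{d-1}$ and the other $k-c$ in $S_d$.

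In particular, $\A_{oy}=1$ for all $y\in S_1$ (if $d=1$, then $\theta=-1$ and $c=1$). As $o$ was arbitrary, the point graph is simple and distance-regular with array $\T(r,u,d,c)$.

\medskip\noindent\emph{The converse.}
Let $H$ be a generalized Moore geometry with this array. Counting adjacent pairs between consecutive sets $S_i$ gives $|S_i|=k_i$ for $i<d$ and $|S_d|=k_d/c$, so $n=M$. Let $\A_i$ be the $(0,1)$-matrix of the pairs at distance $i$. Read entry by entry, distance-regularity says that $\A\A_i=b_{i-1}\A_{i-1}+a_i\A_i+c_{i+1}\A_{i+1}$ for $1\leq i<d$. By induction, $F_i(\A)=\A_i$ for $i<d$ and $F_d(\A)=c\A_d$. Consequently
\[
cG_{d-1}(\A)+F_d(\A)=c\J .
\]
Applying this to a $\tau_2$-eigenvector orthogonal to $\one$ gives $cG_{d-1}(\tau_2)+F_d(\tau_2)=0$. If $\tau_2>\theta$, this says that $\rho_d(\tau_2)=1-c=\rho_d(\theta)$, contrary to Lemma~\ref{lem:ratio}. Hence $\tau_2\leq\theta$.
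\end{proof}

\begin{remark}
The theorem is stated in \cite{CKMNO} for hypergraphs of girth at least $3$, that is, with a simple point graph. The proof above does not assume this, and shows that it follows from $n=M$. So the theorem holds with either convention for $h(r,u,\theta)$. An extremal hypergraph has $\tau_2=\theta$, since $f-\varepsilon\one$ is a $\theta$-eigenvector by \eqref{eq:eigen}.
\end{remark}

\begin{remark}
Take $r=u=3$ and $\theta=1$, so that $k=6$, $d=2$ and $c=3$. After scaling by $12$, the function $f$ equals $15$ at $o$, $5$ on $S_1$ and $0$ elsewhere. On its support $\A f-f\geq15$. Thus $15\sigma\leq5\sigma^2/n$, and $n\leq\sigma/3\leq15$. This is the order of the generalized quadrangle $GQ(2,2)$.
\end{remark}

\section{Concluding remarks}\label{5}

The numbers $\varphi_i$ explain why the two methods give the same constant. Comparing coefficients of the $F_i$ shows that
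\[
(x-\theta)\sum_{i=0}^{d-1}\varphi_iF_i=\varphi_{d-1}\,(cG_{d-1}+F_d).
\]
So, up to a positive factor, the $\varphi_i$ are the coefficients whose positivity is obtained in \cite{CKMNO} from \cite{CK07}. We use them as the values of a function on $V$, and never need to expand a product of two of the polynomials $F_i$.

The inequality $n\leq M$ does not require regularity or uniformity. Let $H$ have degrees at most $r$ and edges of size at most $u$. Let $(\bL f)(y)$ be the sum of $f(y)-f(z)$ over the neighbors $z$ of $y$, and suppose that the second smallest eigenvalue of this Laplacian is at least $k-\theta$. The count \eqref{eq:moore} still holds. For $y\in S_i$ with $1\leq i<d$, the argument for \eqref{eq:split} gives
\[
(\bL f)(y)\leq(\varphi_i-\varphi_{i-1})+q(\varphi_i-\varphi_{i+1})=(k-\theta)(f(y)-\varepsilon),
\]
and $(\bL f)(o)\leq k(\varphi_0-\varphi_1)=(k-\theta)(f(o)-\varepsilon)$. With the positive semidefinite matrix $\bP=\bL-(k-\theta)(\I-\frac1n\J)$, we obtain $0\leq\langle f,\bP f\rangle\leq(k-\theta)\sigma(\sigma/n-\varepsilon)$ as before. Hence $n\leq M$.

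We have reproved Theorem~\ref{thm:main} only. With other polynomials the LP bound can be stronger. For example, it gives $h(6,2,2)\leq45$ \cite[Section 7]{CKMNO}, while Theorem~\ref{thm:main} gives $47$.

\begin{problem}
Can such improvements be obtained from explicit test functions?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CGNX} S.M. Cioab\u{a}, V. Gupta, H. Nozaki and Z. Xiang, The non-existence of some Moore polygons and spectral Moore bounds, arXiv:2512.09680.

\bibitem{CKMNO} S.M. Cioab\u{a}, J.H. Koolen, M. Mimura, H. Nozaki and T. Okuda, On the spectrum and linear programming bound for hypergraphs, \emph{European J. Combin.} 104 (2022), 103535; arXiv:2009.03022.

\bibitem{CKNV16} S.M. Cioab\u{a}, J.H. Koolen, H. Nozaki and J.R. Vermette, Maximizing the order of a regular graph of given valency and second eigenvalue, \emph{SIAM J. Discrete Math.} 30 (2016), 1509--1525.

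\bibitem{CK07} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{EKJS} G. Exoo, T. Kolokolnikov, J. Janssen and T. Salamon, Attainable bounds for algebraic connectivity and maximally-connected regular graphs, arXiv:2307.07308.

\bibitem{FL96} K. Feng and W.-C.W. Li, Spectra of hypergraphs and applications, \emph{J. Number Theory} 60 (1996), 1--22.

\bibitem{F93} J. Friedman, Some geometric aspects of graphs and their eigenfunctions, \emph{Duke Math. J.} 69 (1993), 487--525.

\bibitem{FT05} J. Friedman and J.-P. Tillich, Generalized Alon--Boppana theorems and error-correcting codes, \emph{SIAM J. Discrete Math.} 19 (2005), 700--718.

\bibitem{G26} V. Gupta, A spectral Moore problem and the Yang--Koolen conjecture, arXiv:2611.00591.

\bibitem{K92} P. Kr\"oger, On the spectral gap for compact manifolds, \emph{J. Differential Geom.} 36 (1992), 315--330.

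\bibitem{Lato} S. Lato, A spectral Moore bound for bipartite semiregular graphs, arXiv:2106.10367.

\bibitem{NS09} M. Navon and A. Samorodnitsky, Linear programming bounds for codes via a covering argument, \emph{Discrete Comput. Geom.} 41 (2009), 199--207.

\bibitem{Ni91} A. Nilli, On the second eigenvalue of a graph, \emph{Discrete Math.} 91 (1991), 207--210.

\bibitem{Ni04} A. Nilli, Tight estimates for eigenvalues of regular graphs, \emph{Electron. J. Combin.} 11 (2004), N9.

\bibitem{N15} H. Nozaki, Linear programming bounds for regular graphs, \emph{Graphs Combin.} 31 (2015), 1973--1984.

\bibitem{Q96} G.T. Quenell, Eigenvalue comparisons in graph theory, \emph{Pacific J. Math.} 176 (1996), 443--461.

\end{thebibliography}

\end{document}
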